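\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.35cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\II}{\mathcal I}
\newcommand{\TT}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf\Large A Zykov theorem for $3$-graphs with an application to the Frankl--Gryaznov--Talebanfard conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Deng, Hou, Liu, and Zhang proved that, for large $n$, the balanced complete bipartite $3$-graph has the most cliques among $K_5^3$-free $3$-graphs on $n$ vertices. This is one case of a conjecture of Frankl, Gryaznov, and Talebanfard. We prove the conjecture for $3$-graphs of every clique number, for large $n$. In particular, the balanced complete $q$-partite construction is the unique $K_{2q+1}^3$-free $3$-graph with the most cliques.

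The main ingredient holds for all $n>\ell\ge2$: a $K_{\ell+1}^3$-free $3$-graph on $n$ vertices has at most $\binom{2n/\ell}{2}^{\ell/2}$ cliques of size $\ell$. This is sharp whenever $\ell$ is even and divides $2n$. The proof combines the random greedy algorithm with a switching argument and needs no computer calculation.
\end{abstract}

\noindent\textit{Keywords:} generalized Tur\'an problems, cliques in hypergraphs, random greedy algorithm, stability method

\section{Introduction}\label{SEC:intro}

We identify an $r$-uniform hypergraph, or $r$-graph, with its edge set, and write $K_\ell^r$ for the complete $r$-graph of order $\ell$. A clique of an $r$-graph $\HH$ is a vertex set all of whose $r$-subsets are edges. In particular, every set of fewer than $r$ vertices is a clique. Let $k(\HH)$ be the number of cliques of $\HH$, and let $k_\ell(\HH)$ be the number of those of size $\ell$.

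Zykov~\cite{Zyk49} showed that the Tur\'an graph maximizes both quantities among $K_{\ell+1}$-free graphs. Frankl, Gryaznov, and Talebanfard~\cite{FGT22}, motivated by depth-three circuits, conjectured a hypergraph version. Put $V(x,t)\coloneqq\sum_{j=0}^t\binom xj$.

\begin{conjecture}[{\cite[Conjecture 14]{FGT22}}]\label{CONJ:FGT}
Every $K_{\ell+1}^r$-free $r$-graph $\HH$ on $n$ vertices satisfies
\[
k(\HH)\le V\Bigl(\frac{(r-1)n}{\ell},\,r-1\Bigr)^{\ell/(r-1)}.
\]
If $r-1\mid\ell$ and $\ell\mid(r-1)n$, then the only extremal $r$-graph has $\ell/(r-1)$ parts of equal size, and its edges are the $r$-sets not contained in a part.
\end{conjecture}

Let $\TT_q(n)$ be the $3$-graph on $n$ vertices, split into $q$ parts as equally as possible, whose edges are the triples not contained in a part. It is $K_{2q+1}^3$-free.

Conjecture~\ref{CONJ:FGT} was proved in~\cite{FGT22} for $\ell\ge(1-1/r)n$. For fixed $\ell\ge r\ge3$, the only solved case that we know of is $(r,\ell)=(3,4)$. There Bodn\'ar~\cite{Bod23} found the asymptotics by a flag algebra certificate, from which Chen, Deng, Hou, Liu, and Zhang derived the exact result.

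\begin{theorem}[{\cite[Theorem 1.5]{CDHLZ26}}]\label{THM:old}
For sufficiently large $n$, the unique $K_5^3$-free $3$-graph on $n$ vertices with the most cliques is $\TT_2(n)$.
\end{theorem}

Our first result extends this to every clique number.

\begin{theorem}\label{THM:all}
For every $\ell\ge2$ there exists $n_0$ such that Conjecture~\ref{CONJ:FGT} holds for $r=3$ and all $n\ge n_0$. Moreover, if $\ell=2q$ and $n\ge n_0$, then every $K_{2q+1}^3$-free $3$-graph $\HH$ on $n$ vertices satisfies
\[
k(\HH)\le k(\TT_q(n))\qquad\text{and}\qquad k_{2q}(\HH)\le k_{2q}(\TT_q(n)),
\]
and equality in either inequality implies $\HH\cong\TT_q(n)$.
\end{theorem}

The corresponding statement for edges is false: Ma and Zhao~\cite{MZ26} showed that for every $q\ge2$ there are $K_{2q+1}^3$-free $3$-graphs of larger asymptotic density than $\TT_q(n)$.

The main difficulty is to bound $k_\ell(\HH)$. For fixed even $\ell\ge6$, its maximum was not known even asymptotically. The general bound of Bodn\'ar~\cite{Bod23} has the form $(1+o(1))(c_\ell n/\ell)^\ell$ with $c_\ell\to4/e=1.471\ldots$, whereas $\TT_{\ell/2}(n)$ gives the constant $\sqrt2=1.414\ldots$. In a different range, Gurumukhani, Kleber, Paturi, Rosin, Saks, and Talebanfard~\cite{GKPRST26} proved a theorem on $3$-CNF formulas which gives $k_\ell(\HH)\le2^{n-\ell}(3/2)^{\ell/2}$. For even $\ell$ this is sharp at $n=3\ell/2$ and $n=2\ell$. Our second result covers all $n$ and $\ell$.

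\begin{theorem}\label{THM:top}
Let $n>\ell\ge2$. Every $K_{\ell+1}^3$-free $3$-graph $\HH$ on $n$ vertices satisfies
\[
k_\ell(\HH)\le\binom{2n/\ell}{2}^{\ell/2}.
\]
Equality holds if and only if $\ell$ is even, $\ell\mid2n$, and $\HH\cong\TT_{\ell/2}(n)$.
\end{theorem}

We work with maximum independent sets of the complement. As in the work of Paturi, Pudl\'ak, and Zane~\cite{PPZ99}, we bound their number by showing that a randomized algorithm finds them with large probability. We use the random greedy algorithm, whose output is exactly uniform on the extremal example. To estimate its output probabilities we change the distribution of the random order at an entropy cost, an idea which Scheder~\cite{Sch21} used in his analysis of the PPSZ algorithm. The estimate loses on some independent sets and gains on others, and a switching argument shows that the gains pay for the losses.

Section~\ref{SEC:exchange} contains the switching argument and Section~\ref{SEC:greedy} the analysis of the algorithm. They are combined in Section~\ref{SEC:top} to prove Theorem~\ref{THM:top}. In Section~\ref{SEC:all} we deduce Theorem~\ref{THM:all} by the stability method, and Section~\ref{SEC:remarks} contains concluding remarks.

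\section{An exchange inequality for maximum independent sets}\label{SEC:exchange}

Throughout, $\GG$ is the complement of $\HH$. Thus $\GG$ has $n>\ell$ vertices and no independent set of size $\ell+1$. Let $\II$ be its family of independent $\ell$-sets, which we may assume to be nonempty. We write $x_+\coloneqq\max\{x,0\}$ and
\[
\eta\coloneqq\frac{\ell}{n-\ell},\qquad h\coloneqq\frac\ell n=\frac{\eta}{1+\eta},\qquad m\coloneqq\frac{2n}{\ell}=2+\frac2\eta .
\]

\subsection{Blocking graphs and weights}

Fix $I\in\II$. The \emph{blocking graph} of a vertex $z\notin I$ is $B_I(z)\coloneqq\{ab\in\binom I2: abz\in\GG\}$. It has at least one edge. We sort the vertices outside $I$ as follows, and give each a number $\sigma_I(z)$.
\begin{itemize}
\item $A_{ab}$ is the set of $z$ with $B_I(z)=\{ab\}$. Here $\sigma_I(z)\coloneqq0$.
\item $U_v$ is the set of $z$ for which $B_I(z)$ is a star with center $v$ and at least two edges. Here $\sigma_I(z)\coloneqq2$.
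\item $W$ is the set of the remaining $z$. Either $B_I(z)$ has two disjoint edges, and then $\sigma_I(z)\coloneqq4$, or it is a triangle, and then $\sigma_I(z)\coloneqq6$.
\end{itemize}
Thus $R_v\coloneqq U_v\cup\bigcup_bA_{vb}$ is the set of $z\notin I$ with $I-v+z\in\II$.

We measure these sets in units of $\eta$, scaling down where $R_v$ is large. Let $\pi_v\coloneqq\min\{1,7/(2\eta|R_v|)\}$, with $\pi_v=1$ if $R_v=\emptyset$. Give each $z\in A_{ab}$ the weight $\mu(z)\coloneqq\eta\min\{\pi_a,\pi_b\}$, and let $w_{ab}$ be the total weight of $A_{ab}$. For $v\in I$, put
\begin{gather*}
d_v\coloneqq\sum_bw_{vb},\qquad r_v\coloneqq\pi_v\eta|R_v|\le\tfrac72,\qquad u_v\coloneqq r_v-d_v\ge0,\\
P_v\coloneqq\sum_{\{b,c\}}w_{vb}w_{vc},\qquad M_v\coloneqq\sum_bw_{vb}^2(d_v-w_{vb}).
\end{gather*}
The sums run over elements and pairs of $I-v$. In the extremal example the pairs of positive weight form a perfect matching, and $d_v=2$ and $u_v=P_v=M_v=0$ for all $v$. In general,
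\begin{equation}\label{eq:e3}
\sum_{\{a,b,c\}}w_{va}w_{vb}w_{vc}=\tfrac13(d_vP_v-M_v),\qquad\text{so that}\qquad M_v\le d_vP_v.
\end{equation}

\subsection{The exchange inequality}

The next proposition says that intersecting pairs of positive weight force vertices with several blocking pairs in other members of $\II$. Define
\[
\alpha\coloneqq\frac{17}{400}+\frac h{120},\qquad\beta\coloneqq\frac3{200},\qquad\Gamma\coloneqq\frac{289}{9600}+\frac\eta{18},
\]
\[
\Pi_v\coloneqq\alpha P_v-\beta\Bigl(\frac23d_vP_v+u_vP_v+\frac12d_vu_v^2-\frac16M_v\Bigr).
\]

\begin{proposition}\label{PROP:exchange}
We have $\displaystyle\sum_{I\in\II}\sum_{v\in I}\Pi_v\le\Gamma\eta\sum_{I\in\II}\sum_{z\notin I}\sigma_I(z)$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{PROP:exchange}]
Let $a,b,c\in I$ be distinct, $p\in A_{ab}$, and $z\in A_{bc}$. We write $z\to p$, and call $(I,z,p)$ an \emph{arc with center $b$}, if $zpv\in\GG$ for some $v\in I\setminus\{a,b\}$. The set $I-b+z+p$ has $\ell+1$ vertices, while $I-b+z$ and $I-b+p$ are independent. So $zpv\in\GG$ for some $v\in I-b$, and hence $z\to p$ or $p\to z$. Let $\omega(z,p)$ be $1$ if only the first relation holds, $1/2$ if both hold, and $0$ otherwise. Then $\omega(z,p)+\omega(p,z)=1$.

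The \emph{image} of the arc $(I,z,p)$ is $I'\coloneqq I-a+p\in\II$. Group the arcs into classes according to $(I',z,p,b)$, and identify a class with the set $Q$ of the corresponding vertices $a$. The number $\pi_a$ is constant on a class, because $R_a\cup\{a\}$ is the set of vertices that complete $I'-p$ to a member of $\II$. Give the arc the value
\[
\mu(z)\mu(p)\,\omega(z,p)\,(\alpha-\beta\xi)_+,\qquad\text{where }\xi\coloneqq\pi_a\eta(|Q|-1).
\]
We show that the total value of all arcs lies between the two sides of the proposition.

\emph{Upper bound.} We have $\mu(z)\le\eta$ and $\mu(p)\le\pi_a\eta$. Using $\eta h=\eta-h$ and $h^2\le h\le\eta$, we get
\[
\pi_a\eta|Q|(\alpha-\beta\xi)_+\le(\xi+\eta)(\alpha-\beta\xi)_+\le\frac{\alpha^2}{4\beta}+\eta\alpha\le\frac{289}{9600}+\frac{61\eta}{1200}+\frac h{216}\le\Gamma.
\]
Thus a class has total value at most $\Gamma\eta$ times the largest $\omega(z,p)$ occurring in it.

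Fix $I'$ and $z$, and let $B\coloneqq B_{I'}(z)$. If $(p,b)$ gives a class, then $B$ has exactly one edge avoiding $p$, namely $bc$, and $p$ has a neighbor other than $b$. So $B$ has at least two edges. If $B$ is a star, then it has two edges and $p,b$ are its leaves, giving at most two classes. A triangle gives at most six classes. If $B$ has two disjoint edges, then $p$ lies in one of them and $bc$ is the other, giving at most eight classes. In this last case $p$ has a neighbor outside $\{b,c\}$, so $p\to z$ and $\omega(z,p)=1/2$ for every arc of the class. In each case the total value is at most $\Gamma\eta\,\sigma_{I'}(z)$.

\emph{Lower bound.} Fix $I$. For $p\in A_{ab}$ and a pair $e$ that meets $ab$ in exactly one vertex, put
\[
o(p,e)\coloneqq\sum_{z\in A_e}\mu(z)\omega(p,z),\qquad i(p,e)\coloneqq w_e-o(p,e).
\]
Let $o_a(p)$ and $i_a(p)$ be the sums of these quantities over the pairs $e\ne ab$ containing $a$. Then $o_a(p)+i_a(p)=d_a-w_{ab}$, and $\sum_b\sum_{p\in A_{ab}}\mu(p)i_a(p)=P_a$.

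Consider an arc $(I,z,p)$ as above and some $a'\in Q\setminus\{a\}$. Then $a'\in R_a$. With respect to $I-a+a'$, the only blocking pair of $p$ is $a'b$, and that of $z$ is $bc$. So, with respect to $I$, the vertex $a'$ is not the tail of an arc $a'\to p$ with center $a$, and it is not a vertex of $A_{ab}$ with $z\to a'$. Since all weights in $R_a$ are at most $\pi_a\eta$, this gives
\[
\xi\le r_a-i_a(p)-o(z,ab)=o_a(p)+u_a+i(z,ab).
\]
Multiply by $\mu(z)\mu(p)\omega(z,p)$ and sum. The arcs of $I$ then have total value at least $\alpha\sum_vP_v-\beta\Sigma$, where, omitting the argument $p$,
\[
\Sigma\coloneqq\sum_{ab}\sum_{p\in A_{ab}}\mu(p)\Bigl(i_b(o_a+u_a)+i_a(o_b+u_b)+\sum_ei(p,e)o(p,e)\Bigr).
\]

The last inner sum equals $i_ao_a+i_bo_b$ minus the terms $i(p,e)o(p,e')$ in which $e\ne e'$ meet $ab$ in the same vertex. Orient each pair $z,p$ independently, from $z$ to $p$ with probability $\omega(z,p)$. The subtracted terms give the expected weight of directed paths on three vertices that lie in three distinct sets $A_{vb}$ with a common $v$. Every tournament on three vertices contains such a path. By~\eqref{eq:e3}, therefore,
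\[
\Sigma\le\sum_{ab}\sum_{p\in A_{ab}}\mu(p)(i_a+i_b)(o_a+o_b+u_a+u_b)-\sum_v\Bigl(u_vP_v+\frac{d_vP_v-M_v}3\Bigr).
\]
The two factors add up to $(r_a-w_{ab})+(r_b-w_{ab})$, so their product is at most $\frac12(r_a-w_{ab})^2+\frac12(r_b-w_{ab})^2$. Finally,
\[
\sum_bw_{vb}(r_v-w_{vb})^2=2d_vP_v-M_v+4u_vP_v+d_vu_v^2 .
\]
It follows that $\alpha\sum_vP_v-\beta\Sigma\ge\sum_v\Pi_v$.
\end{proof}

\section{The random greedy algorithm}\label{SEC:greedy}

Scan the vertices of $\GG$ in a uniformly random order, and accept a vertex whenever the accepted set stays independent. Let $\rho(I)$ be the probability that the output is $I$. Since $\sum_{I\in\II}\rho(I)\le1$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\log|\II|\le\frac1{|\II|}\sum_{I\in\II}\log\frac1{\rho(I)}.
\end{equation}
In this section we fix $I\in\II$ and bound $\rho(I)$ from below.

\subsection{A change of measure}

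Take numbers $x_{ab}=x_{ba}\ge0$ for distinct $a,b\in I$ with $\sum_bx_{vb}\le1$, and numbers $\eps_v\in[0,1/4]$ for $v\in I$. They will be chosen in Section~\ref{SEC:top}. Put
\[
y_v\coloneqq1-\sum_bx_{vb}^2,\qquad\lambda_v\coloneqq1-\frac{\eps_v}{1+3\eta/4},\qquad\phi(\eps)\coloneqq\frac{\eps^2}{4(1-\eps)},\qquad N\coloneqq\frac2{(1+\eta)(2+\eta)}.
\]
Note that $(1-h)\eps_v\le1-\lambda_v\le\eps_v$. Let $X_v$, for $v\in I$, and $X_0$ be independent exponential variables of mean $1$. Define
\begin{gather*}
\zeta_v(t)\coloneqq\sum_bx_{vb}\mathbf 1[X_b\le t]+\Bigl(1-\sum_bx_{vb}\Bigr)(1-e^{-t})\in[0,1],\qquad g_v(t)\coloneqq1+\frac{\eta-\zeta_v(t)}2,\\
S_v\coloneqq\int_0^{X_v}\Bigl(1-\frac{\zeta_v(t)}2\Bigr)dt,\qquad T_v\coloneqq\lambda_v\int_0^{X_v}g_v(t)\,dt=\lambda_v\Bigl(S_v+\frac\eta2X_v\Bigr).
\end{gather*}
Then $S_v\le X_v$ and $\E S_v=3/4$. For $z\notin I$, put
\[
\tau_z(T)\coloneqq\min_{ab\in B_I(z)}\max\{T_a,T_b\},\qquad\chi(z)\coloneqq\E\tau_z(T)-1-\tfrac34\eta.
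\]

\begin{lemma}\label{LEM:rho}
We have
\[
\frac1N\Bigl(\log\frac1{\rho(I)}-\frac\ell2\log\binom m2\Bigr)\le\sum_{v\in I}\Bigl(\eps_v+2\phi(\eps_v)-\frac{5y_v}{128}\Bigr)+\eta\sum_{z\notin I}\chi(z).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEM:rho}]
Generate the order by independent exponential arrival times of rate $N\eta$. If the vertices of $I$ arrive at times $t=(t_v)$ and each $z\notin I$ arrives after $\tau_z(t)$, then the output is $I$. Hence
\[
\rho(I)\ge(N\eta)^\ell\int_{(0,\infty)^I}\exp\Bigl(-N\eta\sum_{v\in I}t_v-N\eta\sum_{z\notin I}\tau_z(t)\Bigr)dt.
\]
The map $X\mapsto T$ is injective. Indeed, for $X\ne X'$ choose $v$ with $X_v\ne X'_v$ and $\min\{X_v,X'_v\}$ smallest. The two functions $g_v$ are positive and agree before this time, so $T_v\ne T'_v$. On each region where the order of the $X_v$ is fixed, the map is smooth, and its Jacobian matrix is triangular with diagonal entries $\lambda_vg_v(X_v)$. Substituting $t=T(X)$ and applying Jensen's inequality, we obtain
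\begin{equation}\label{eq:change}
\log\frac1{\rho(I)}\le\sum_{v\in I}\bigl(-\log(N\eta)-1-\log\lambda_v-\E\log g_v(X_v)+N\eta\,\E T_v\bigr)+N\eta\sum_{z\notin I}\E\tau_z(T).
\end{equation}

Write $\zeta\coloneqq\zeta_v(X_v)$. The variable $p\coloneqq1-e^{-X_v}$ is uniform on $[0,1]$, and given $p$ the indicators in $\zeta$ are independent with mean $p$. So $\zeta$ and $1-\zeta$ have the same distribution, and $\E\zeta(1-\zeta)=y_v/6$. Since $N\le1$ and $\log(1+t)\ge15t/16$ for $0\le t\le1/8$,
\[
-\E\log g_v(X_v)=-\frac12\E\log\Bigl(\frac1{2N}+\frac{\zeta(1-\zeta)}4\Bigr)\le\frac12\log(2N)-\frac{5Ny_v}{128}.
\]
Next, $\E T_v=\lambda_v(\frac34+\frac\eta2)$, and $N\eta(\frac34+\frac\eta2)+N(1+\frac34\eta)=1$, and $(1+\frac34\eta)^{-2}\le N$. Together with $-\log\lambda\le1-\lambda+(1-\lambda)^2/(2\lambda)$, this gives
\[
-1-\log\lambda_v+N\eta\,\E T_v+N\bigl(1+\tfrac34\eta\bigr)\le N\bigl(\eps_v+2\phi(\eps_v)\bigr).
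\]
Insert both estimates into~\eqref{eq:change}, and use $\eta(n-\ell)=\ell$ and $2/(N\eta^2)=\binom m2$.
\end{proof}

\subsection{Estimates for the blocked vertices}

We now bound $\chi(z)$ for each kind of blocking graph. Put
\[
\gamma_v\coloneqq\frac{11}{4800}+\frac{y_v}{500}+\frac h{120}+\frac58\eps_v-\phi(\eps_v)>0.
\]
We will use the variance $\nu(t)\coloneqq\operatorname{Var}\bigl((t-X_0)_+\bigr)=1-2te^{-t}-e^{-2t}$.

\begin{lemma}\label{LEM:single}
Let $z\in A_{ab}$. Put $\bar x\coloneqq1-x_{ab}$ and $Y_v\coloneqq\sum_{c\ne a,b}x_{vc}^2$.
\begin{enumerate}[label=(\roman*)]
\item $\displaystyle\chi(z)\le\sum_{v\in\{a,b\}}\Bigl(\frac{\bar x}{24}+\frac{Y_v}{144}-\frac{\eps_v}2-\frac{(1-h)\eps_v\bar x}{31}+\phi(\eps_v)\Bigr)$.
\item If $\eps_a=1/4$, then $\chi(z)\le-\gamma_b$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEM:single}]
We may assume that $\eps_a\ge\eps_b$. Substituting $p=1-e^{-t}$ and splitting according to whether $X_b\le t$, we get
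\[
\E\bigl[S_a\mathbf 1[X_a>X_b]\bigr]=\int_0^1\Bigl[p\Bigl(1-\frac{x_{ab}+\bar xp}2\Bigr)+\frac{1-p}2\Bigl(1-\frac{\bar xp}2\Bigr)\Bigr]dp=\frac12+\frac{\bar x}{24}.
\]
Let $v^+$ be the vertex of $\{a,b\}$ with the larger $X_v$, and let $v^-$ be the other one. Then
\[
\E T_{v^+}=\sum_{v\in\{a,b\}}\lambda_v\Bigl(\frac12+\frac{3\eta}8+\frac{\bar x}{24}\Bigr)=1+\frac34\eta+\sum_{v\in\{a,b\}}\Bigl(\frac{\lambda_v\bar x}{24}-\frac{\eps_v}2\Bigr).
\]

It remains to bound $\E(T_{v^-}-T_{v^+})_+$. Let $\theta\coloneqq\min\{X_a,X_b\}$, let $C_v\coloneqq\int_0^\theta g_v(t)\,dt$, and let $D\coloneqq\lambda_bC_b-\lambda_aC_a$. The variables $D$, $v^+$, and $|X_a-X_b|$ are independent, and the last has the same distribution as $X_0$. We have $\lambda_vg_v\ge\lambda_a(1+\eta)/2$ for $v\in\{a,b\}$, and $\E(t-cX_0)_+\le t_+^2/(2c)$ for $c>0$. Averaging over the two values of $v^+$ gives
\[
\E(T_{v^-}-T_{v^+})_+\le\frac{\E D^2}{2\lambda_a(1+\eta)}.
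\]
Given $\theta$, the variables $C_a$ and $C_b$ have the same mean, because $x_{ab}=x_{ba}$, and this mean lies in $[0,(1+\eta/2)\theta]$. The conditional variance of $D$ is $\frac14\nu(\theta)\sum_{c\ne a,b}(\lambda_ax_{ac}-\lambda_bx_{bc})^2$. Since $\E\theta^2=1/2$ and $\E\nu(\theta)=1/18$, we have $\E D^2\le\frac12(\eps_a-\eps_b)^2+\frac1{72}(\lambda_a^2Y_a+Y_b)$. Therefore
\begin{equation}\label{eq:single}
\chi(z)\le\sum_{v\in\{a,b\}}\Bigl(\frac{\lambda_v\bar x}{24}-\frac{\eps_v}2\Bigr)+\frac{(\eps_a-\eps_b)^2}{4(1-\eps_a)}+\frac{1-h}{144}\Bigl(\lambda_aY_a+\frac{Y_b}{\lambda_a}\Bigr).
\end{equation}

As $Y_b\le\bar x$ and $\lambda_a\ge3/4$, we have $Y_b/\lambda_a\le Y_b+\frac43(1-\lambda_a)\bar x$. Now (i) follows from $\frac1{24}-\frac1{108}>\frac1{31}$. For (ii), the last term of~\eqref{eq:single} is at most $\frac{25}{1728}(1-h)$, and so
\[
\chi(z)+\gamma_b\le-\frac1{24}+\Bigl(\frac{\eps_b}8-\frac{\eps_b^2}4+\frac{(1/4-\eps_b)^2}3\Bigr)+\frac{25}{1728}+\frac{11}{4800}+\frac1{500}.
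\]
The bracket equals $\frac1{64}+\frac1{12}(\frac14-\eps_b)^2\le\frac1{48}$, so the right-hand side is negative.
\end{proof}

A vertex with several blocking pairs is blocked earlier on average. The next lemma shows that this gain covers the right-hand side of Proposition~\ref{PROP:exchange}.

\begin{lemma}\label{LEM:multiple}
If $z\in U_v$, then $\chi(z)+\Gamma\sigma_I(z)\le-\gamma_v$. If $z\in W$, then $\chi(z)+\Gamma\sigma_I(z)\le-1/40$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEM:multiple}]
\emph{Stars.} Let $z\in U_v$, take $va,vb\in B_I(z)$, and put $\theta\coloneqq\min\{X_a,X_b\}$ and $\lambda\coloneqq\lambda_v$. Then
\[
\tau_z(T)\le\max\{\lambda S_v,\theta\}+\frac\eta2\max\{\lambda X_v,\theta\}.
\]
Since $\lambda\ge3/4$, the second maximum has mean $\lambda+\frac1{2(1+2\lambda)}\le\frac76-\frac{21}{25}(1-\lambda)$.

Both $S_v$ and $\theta$ are nondecreasing in every coordinate of $X$. By Harris's inequality~\cite{Har60}, the decreasing event $\{\lambda S_v\le t\}$ and the increasing event $\{\theta>t\}$ are negatively correlated. Integrating over $t$ gives
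\[
\E\max\{\lambda S_v,\theta\}\le\tfrac34\lambda+\tfrac12\E e^{-2\lambda S_v}.
\]
Write $S_v=X_v-Z/2$. Given $X_v$, the variable $Z$ is a convex combination of independent copies of $Z_0\coloneqq(X_v-X_0)_+$ and of the mean of $Z_0$, and its variance is $(1-y_v)\nu(X_v)$. The function $e^{\lambda t}-\lambda^2t^2/2$ is convex for $t\ge0$, so
\[
\E[e^{\lambda Z}\mid X_v]\le\E[e^{\lambda Z_0}\mid X_v]-\tfrac12\lambda^2y_v\nu(X_v).
\]
Multiplying by $e^{-2\lambda X_v}$ and taking expectations, we get
\[
\E\max\{\lambda S_v,\theta\}\le\frac34\lambda+\frac{2+\lambda}{4(1+\lambda)^2}-\frac{y_v}{K(\lambda)},\qquad K(\lambda)\coloneqq\frac{8(1+\lambda)^2(1+2\lambda)(3+2\lambda)}{\lambda^2}.
\]
The function $K$ is a positive combination of integer powers of $\lambda$, hence convex, and $K(3/4)=490$, $K(1)=480$. The sum of the first two terms has value $15/16$ and derivative $5/8$ at $\lambda=1$, and second derivative less than $1/2$ on $[3/4,1]$. Consequently,
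\begin{align*}
\chi(z)&\le-\frac1{16}-\frac{y_v}{500}+\phi(\eps_v)-\frac\eta6-(1-\lambda)\Bigl(\frac58+\frac{21}{50}\eta\Bigr)\\
&\le-\frac1{16}-\frac{y_v}{500}+\phi(\eps_v)-\frac\eta7-\frac58\eps_v\le-2\Gamma-\gamma_v.
\end{align*}

\emph{Two disjoint edges.} Suppose that $B_I(z)$ has two disjoint edges. Let $ab$ be the one with the smaller value of $\max\{X_a,X_b\}$, labeled so that $X_b<X_a$. Since $S_b\le X_b$,
\begin{equation}\label{eq:two}
\tau_z(T)\le\Bigl(1+\frac\eta2\Bigr)X_a-\frac12\int_{X_b}^{X_a}\zeta_a(t)\,dt.
\end{equation}
Let $X_{(1)}<\dots<X_{(4)}$ be the variables of the four vertices. We have $X_a=X_{(3)}$ with probability $2/3$, and $X_a=X_{(2)}$ otherwise, so $\E X_a=11/12$.

Condition on $a$ and on $X_a=X_{(3)}$. The event $X_c\le X_{(2)}$ has probability $1$ for $c=b$, probability $1/2$ for $c$ in the other edge, and probability $\E(1-e^{-X_{(2)}})=2/5$ for $c$ outside both edges. Thus $\zeta_a(X_{(2)})$ has mean at least $2/5$. It is independent of $X_{(3)}-X_{(2)}$, which has mean $1/2$. As $\zeta_a$ is nondecreasing, the integral in~\eqref{eq:two} has mean at least $\frac23\cdot\frac25\cdot\frac12$. Hence
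\[
\chi(z)\le-\frac3{20}-\frac{7\eta}{24}\le-4\Gamma-\frac1{40}.
\]

\emph{Triangles.} If $B_I(z)$ is a triangle, then~\eqref{eq:two} holds with $X_b=X_{(1)}$ and $X_a=X_{(2)}$, the two smallest of its three variables. Now $\E X_a=5/6$. The variable $\zeta_a(X_{(1)})$ has mean at least $1/4$ and is independent of $X_{(2)}-X_{(1)}$, which has mean $1/2$. Hence $\chi(z)\le-\frac{11}{48}-\frac\eta3\le-6\Gamma-\frac1{40}$.
\end{proof}

\section{Counting maximum cliques}\label{SEC:top}

We now choose the parameters of Section~\ref{SEC:greedy}. Let $\kappa\coloneqq15/8$ and $D_v\coloneqq\max\{\kappa,d_v\}$, and set
\[
x_{ab}\coloneqq\frac{w_{ab}}{\max\{D_a,D_b\}},\qquad s_v\coloneqq\Bigl(\frac{d_v}2+\frac{5u_v}8-1\Bigr)_+,\qquad\eps_v\coloneqq\min\Bigl\{\frac14,\frac{2s_v}{3+4s_v}\Bigr\}.
\]
If $\pi_v<1$, then $d_v+u_v=7/2$, so $s_v\ge3/4$ and $\eps_v=1/4$. Put $G_v\coloneqq\sum_bw_{vb}(1-x_{vb})$ and $\vartheta_v\coloneqq2P_v/d_v^2\in[0,1]$, with $\vartheta_v=0$ if $d_v=0$. Since $x_{vb}\le w_{vb}/d_v$,
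\begin{equation}\label{eq:theta}
y_v\ge\vartheta_v\qquad\text{and}\qquad G_v\ge\vartheta_vd_v.
\end{equation}

\subsection{Two elementary inequalities}

\begin{lemma}\label{LEM:weights}
We have
\[
\sum_{v\in I}\Bigl(\frac{G_v}{24}-\frac{5y_v}{128}+\frac1{144}\sum_bx_{vb}^2(d_v-w_{vb})\Bigr)\le\sum_{v\in I}\Bigl(\frac{P_v}{45}+\frac{M_v}{400}-\frac{(\kappa-d_v)_+^2}{90}\Bigr).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEM:weights}]
The third term on the left is at most $M_v/(144D_v^2)$. For the first two we use the identity
\[
90\Bigl(\frac{G_v}{24}-\frac{5y_v}{128}\Bigr)=2P_v-(\kappa-d_v)^2+\sum_b(w_{vb}-\kappa x_{vb})^2.
\]
In the last sum, replace $x_{vb}$ by $w_{vb}/D_v$. For a pair $vb$ with $D_b<D_v$ this makes an error in the sum at $b$, which we charge to $v$. If $d_v\le\kappa$, then nothing is charged to $v$ and the new sum at $v$ vanishes. As $144\kappa^2>400$, such a vertex contributes at most its term on the right.

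Suppose that $d\coloneqq d_v>\kappa$, and put $p\coloneqq\kappa/d$. By~\eqref{eq:e3}, the new sum at $v$ is
\[
(\kappa-d)^2-2(1-p)^2P_v\le(\kappa-d)^2-2(1-p)^2M_v/d.
\]
Consider an error charged to $v$, and put $w\coloneqq w_{vb}$ and $p'\coloneqq\kappa/D_b>p$. Since $D_b\ge w$, the error is
\[
w^2(p'-p)(2-p-p')\le w^2(d-w)\,p'(2-p-p')/d.
\]
So $v$ contributes at most $P_v/45+f(p)M_v/(90\kappa)$, where
\[
f(p)\coloneqq p\max_{p'\ge p}\Bigl(p'(2-p-p')+\frac p3-2(1-p)^2\Bigr).
\]
It suffices to show that $f(p)\le90\kappa/400=27/64$. For $p\le2/3$ the maximum is at $p'=1-p/2$, and $f(p)=p(-1+\frac{10}3p-\frac74p^2)\le8/27$. For $p\ge2/3$ it is at $p'=p$, and
\[
f(p)=-4p^3+\tfrac{19}3p^2-2p=\tfrac{46}{49}p-\tfrac{11}{21}p^2-4p\bigl(p-\tfrac67\bigr)^2\le\tfrac{21}{44}\bigl(\tfrac{46}{49}\bigr)^2<\tfrac{27}{64}.\qedhere
\]
\end{proof}

All decimals in the next lemma and its proof are exact.

\begin{lemma}\label{LEM:numeric}
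Let $d,u\ge0$ with $d+u\le7/2$, and let $\vartheta\in[0,1]$. Define $s$ and $\eps$ from $d,u$ as above, and put $J\coloneqq\eps s-(2+d+u)\phi(\eps)$. Then $J\ge\eps^2/2$, and
\[
F\coloneqq\frac{\vartheta d^2}2(2.025-d-1.5u)-0.75du^2+1.1(\kappa-d)_+^2+(0.225+0.2\vartheta)u+3.2\eps\vartheta d+99J\ge0.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEM:numeric}]
Fix $d$ and $\vartheta$. On the range $d/2+5u/8\le1$ we have $\eps=J=0$, and $F$ is concave in $u$ and nonnegative at $u=0$. On the range $s\ge3/4$ we have $\eps=1/4$, and both $J$ and $F$ increase with $u$, since
\[
\partial F/\partial u\ge99\bigl(\tfrac5{32}-\tfrac1{48}\bigr)-0.75(d+u)^2>0.
\]
So we may assume that $d/2+5u/8=1+s$ with $0\le s\le3/4$. Then $d+u\le2+2s$, and
\[
J\ge\eps s\,\frac{1+s}{3+2s}\ge\max\Bigl\{\frac{\eps^2}2,\ \frac{2s^2}{9(1+s)}\Bigr\}.
\]
Replace $99J$ in $F$ by $22s^2/(1+s)$. The result is affine in $\vartheta$, so it suffices to consider its values $F_0$ and $F_1$ at $\vartheta=0$ and $\vartheta=1$.

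\emph{Case 1: $d\le2$.} Put $\xi\coloneqq2-d$, so that $u=0.8\xi+1.6s$. We expand, using
\[
3.2\eps\ge2.1s-\frac{3s^2}{1+s},\qquad-0.72d^2+1.74d-0.68\le0.38,\qquad1+s\le1.75.
\]
This gives $F_0\ge a_0-b_0s+8.5s^2$ and $F_1\ge a_1-0.38s+5s^2$, where
\begin{align*}
a_0&=0.18\xi-0.96\xi^2+0.48\xi^3+1.1(\xi-\tfrac18)_+^2,\qquad b_0=1.92\xi(2-\xi)-0.36,\\
a_1&=0.05-0.11\xi-0.5475\xi^2+0.38\xi^3+1.1(\xi-\tfrac18)_+^2.
\end{align*}
It is enough to show that $34a_0\ge(b_0)_+^2$ and $a_1\ge0.01$. For $\xi\le1/8$ this follows from $a_0\ge0.06\xi$, $b_0\le\xi$, and $a_1\ge0.02$. For $\xi\ge1/8$ we use $\xi^3\ge\xi^2/2-\xi/16$ and $b_0\le2.7\xi-0.18$, and obtain
\begin{align*}
34a_0-(b_0)_+^2&\ge34(0.38\xi^2-0.125\xi+0.017)-(2.7\xi-0.18)^2=5.63\xi^2-3.278\xi+0.5456,\\
a_1-0.01&\ge0.742\xi^2-0.409\xi+0.057.
\end{align*}
Both quadratics have negative discriminant.

\emph{Case 2: $d\ge2$.} Now $u\le1.6s$, so $0.75du^2\le6.72s^2$ and $F_0\ge0$. For $F_1$, fix $s$ and substitute $u=0.8(2+2s-d)$. Then
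\[
\partial^2F_1/\partial d^2=2.025+1.44(1+s)-2.28d<0\qquad\text{for }2\le d\le2+2s.
\]
The endpoint $d=2$ is covered by Case 1. At the other endpoint $u=0$ and $3.2\eps d\ge3.7s$, so
\[
F_1\ge0.05+s\Bigl(\frac{22s}{1+s}+3.7-4(1+s)^2\Bigr).
\]
The bracket is concave in $s$. It equals $-0.3$ at $s=0$ and is positive at $s=0.1$ and $s=0.75$. Hence $F_1\ge0.05-0.03>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:top}}

We prove the bound with an error term, which will also give stability. For $I\in\II$, put
\[
\Delta(I)\coloneqq\eta|W|+\sum_{v\in I}(P_v+u_v+\eps_v^2).
\]

\begin{proposition}\label{PROP:deficit}
We have $\displaystyle\log|\II|\le\frac\ell2\log\binom m2-\frac{N}{10^5|\II|}\sum_{I\in\II}\Delta(I)$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{PROP:deficit}]
Fix $I$ and apply Lemma~\ref{LEM:rho}. For $z\in A_{ab}$, split the coefficient $\eta$ of $\chi(z)$ into $\mu(z)$ and $\eta-\mu(z)$. For the first part use Lemma~\ref{LEM:single}(i). If the second part is nonzero and, say, $\pi_a\le\pi_b$, then $\pi_a<1$ and $\eps_a=1/4$, and we use Lemma~\ref{LEM:single}(ii). For all other $z$ use Lemma~\ref{LEM:multiple}. In this way $-\gamma_v$ receives a total coefficient of at least
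\[
\pi_v\eta|U_v|+\sum_b(\pi_v-\pi_b)_+\,\eta|A_{vb}|=u_v.
\]
The terms $Y_v$ at a vertex $v$ add up to $\sum_bx_{vb}^2(d_v-w_{vb})$. By Lemma~\ref{LEM:weights} and~\eqref{eq:theta}, we obtain
\begin{equation}\label{eq:local}
\frac1N\Bigl(\log\frac1{\rho(I)}-\frac\ell2\log\binom m2\Bigr)+\Gamma\eta\sum_{z\notin I}\sigma_I(z)\le-\frac{\eta|W|}{40}+\sum_{v\in I}\Lambda_v,
\end{equation}
where, omitting the index $v$,
\[
\Lambda\coloneqq\frac P{45}+\frac M{400}-\frac{(\kappa-d)_+^2}{90}-J-(1-h)\frac{\eps\vartheta d}{31}-\Bigl(\frac{11}{4800}+\frac\vartheta{500}+\frac h{120}\Bigr)u.
\]

We have $\eps\vartheta d\le(P+u)/4$. Indeed, $\eps\vartheta d-P/4=\vartheta d(\eps-d/8)$. This is nonpositive if $d\ge2$, and it is at most $2\eps^2\le s/3\le u/4$ if $d<2$. So the coefficient of $h$ in $\Pi-\Lambda$, which is $(P+u)/120-\eps\vartheta d/31$, is nonnegative. The terms in $M$ cancel, and hence
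\begin{align*}
\Pi-\Lambda&\ge P\Bigl(\frac{73}{3600}-\frac d{100}-\frac{3u}{200}\Bigr)-\frac{3du^2}{400}+\frac{(\kappa-d)_+^2}{90}+\Bigl(\frac{11}{4800}+\frac\vartheta{500}\Bigr)u+\frac{\eps\vartheta d}{31}+J\\
&\ge\frac{F+J}{100}+\frac{P+u}{10^5}\ge\frac{P+u+\eps^2}{10^5},
\end{align*}
by Lemma~\ref{LEM:numeric}. Thus the right-hand side of~\eqref{eq:local} is at most $\sum_v\Pi_v-10^{-5}\Delta(I)$. Now average over $I$, and apply Proposition~\ref{PROP:exchange} and~\eqref{eq:jensen}.
\end{proof}

Given a partition of the vertices into $\ell/2$ parts, call a set \emph{balanced} if it has exactly two vertices in each part. Call a triple \emph{crossing} if it is not contained in a part.

\begin{proof}[Proof of Theorem~\ref{THM:top}]
The bound follows from Proposition~\ref{PROP:deficit}, and $\TT_{\ell/2}(n)$ attains it under the stated conditions.

Suppose that equality holds. Then $\Delta(I)=0$ for every $I\in\II$. From $\eps_v=0$ we get $\pi_v=1$ and $d_v\le2$. All sets $U_v$ and $W$ are empty, so $\sum_vd_v=2\ell$ and every $d_v$ equals $2$. Since $P_v=0$, the pairs of positive weight form a perfect matching of $I$. So $\ell$ is even, and the sets $A_{ab}\cup\{a,b\}$, for $ab$ in the matching, partition the vertices into parts of size $m$.

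Replace $a$ by a vertex of $A_{ab}$. The vertices of the other parts keep their blocking pairs, so the new independent set defines the same partition. Repeating this shows that all balanced sets are independent. Hence $\GG$ has no crossing edge. Every triple inside a part is an edge of $\GG$, since otherwise it would extend to an independent $(\ell+1)$-set. Thus $\HH\cong\TT_{\ell/2}(n)$.
\end{proof}

\section{Counting all cliques}\label{SEC:all}

In this section $\ell$ is fixed, and asymptotic notation refers to a sequence of $3$-graphs $\GG$ with $n\to\infty$. We follow the plan used for $\ell=4$ in~\cite{CDHLZ26}: first edge-stability, then control of the degrees, and finally a comparison at pairs of large codegree. With respect to a partition, a non-edge of $\GG$ inside a part is \emph{missing}, and a crossing edge of $\GG$ is \emph{extra}. Both kinds of triple are \emph{wrong}.

\subsection{The edge-stability result}

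\begin{theorem}\label{THM:stability}
Suppose that $|\II|\ge(1-o(1))(\sqrt2\,n/\ell)^\ell$. Then $\ell=2q$ is even, and there is a partition into parts $V_1,\dots,V_q$ of size $(1/q+o(1))n$ with $o(n^3)$ wrong triples.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{THM:stability}]
Since $N\to1$, Proposition~\ref{PROP:deficit} shows that almost every $I\in\II$ has $\Delta(I)\le\delta$, for some $\delta=o(1)$. Call such a set \emph{regular}. For a regular set, all $\pi_v$ equal $1$, all $d_v$ are at most $2+o(1)$, and $\sum_vd_v=2\ell-o(1)$. As $P_v=o(1)$, the set has a perfect matching whose pairs $e$ satisfy $|A_e|=(2/\ell+o(1))n$. In particular, $\ell=2q$ is even. These sets $A_e$ cover all but $o(n)$ vertices, and $|R_a\triangle A_{ab}|=o(n)$ for each pair $ab$ of the matching.

Let $I$ and $I'=I-a+a'$ be regular, with $ab$ in the matching of $I$. For any other pair $e$ of this matching, the vertices of $A_e(I)$ are still blocked by $e$ in $I'$. So $e$ belongs to the matching of $I'$, and $|A_e(I)\triangle A_e(I')|=o(n)$. The remaining pair of $I'$ is then $a'b$, and $|A_{ab}(I)\triangle A_{a'b}(I')|=o(n)$.

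Choose a uniformly random ordered member of $\II$. Replace each of its vertices $v$ in turn by a uniformly random element of the current set $R_v\cup\{v\}$. Each step preserves the uniform distribution. So we can fix a regular starting set for which all the sets in this process are regular with probability $1-o(1)$. Extend its $q$ large sets $A_e$ to a partition $V_1,\dots,V_q$. By the previous paragraph, the final set is within total variation distance $o(1)$ of a uniformly random balanced set.

Thus almost all balanced sets are independent, and there are $o(n^3)$ extra triples. If some part had $\Omega(n^3)$ missing triples, then a random one, together with two random vertices from each other part, would be independent with probability $1-o(1)$. This set has $\ell+1$ vertices, a contradiction.
\end{proof}

\subsection{Local degree control near the construction}

Let $\ell=2q\ge4$. Call $\GG$ \emph{extremal} if, among $n$-vertex $3$-graphs with no independent $(\ell+1)$-set, it maximizes the number of all independent sets or the number of independent $\ell$-sets. In both cases, comparison with the complement of $\TT_q(n)$ shows that Theorem~\ref{THM:stability} applies.

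\begin{lemma}\label{LEM:degree}
If $\GG$ is extremal, then there is a partition into $q$ parts of size $(1/q+o(1))n$ for which every vertex lies in $o(n^2)$ wrong triples.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEM:degree}]
Start with the partition of Theorem~\ref{THM:stability}, and fix any vertex $z$. We may delete $z$ and add a twin of another vertex, making all triples through the two twins edges. This creates no independent $(\ell+1)$-set. By extremality, $z$ therefore lies in at least $\ell|\II|/n-O(n^{\ell-2})$ members of $\II$.

After removing $z$, all but $o(n^{\ell-1})$ of these sets have no missing triple, and so extend to a balanced set in $(1/q+o(1))n$ ways. There are $(1+o(1))|\II|$ balanced sets. Hence, for a random balanced set $I$, the expected number of $v\in I$ with $I-v+z\in\II$ is at least $2-o(1)$. If $I$ is independent and $z\notin I$, then this number is at most $2$, with equality only if $|B_I(z)|=1$. So, with probability $1-o(1)$, the set $I$ spans exactly one edge of the link graph $L$ of $z$ in $\GG$.

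For a part $V_i$, let $\theta_i$ be the fraction of its vertices that have an $L$-neighbor in $I\setminus V_i$. If both vertices of $I\cap V_i$ have such a neighbor, then $I$ spans two edges. Thus $\E\theta_i^2=o(1)$, and $L$ has $o(n^2)$ edges between parts. Up to an event of probability $o(1)$, the number of edges spanned by $I$ is therefore a sum of $q$ independent indicators, one for each part. Its variance is $o(1)$ and its mean is $1+o(1)$. So $L$ has density $1-o(1)$ in one part and $o(1)$ in all the others.

Move every vertex to the part in which its link is dense. A vertex that moves was in $\Omega(n^2)$ wrong triples, so only $o(n)$ vertices move. The new partition is as required.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:all}}

\begin{proof}[Proof of Theorem~\ref{THM:all}]
The case $\ell=2$ is trivial. For $r=3$, the bound in Conjecture~\ref{CONJ:FGT} is at least $(\sqrt2\,n/\ell)^\ell$, and there are only $O(n^{\ell-1})$ cliques of size less than $\ell$. For odd $\ell$, an infinite sequence of counterexamples would thus contradict Theorem~\ref{THM:stability}.

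Let $\ell=2q\ge4$, let $\GG$ be extremal, and take the partition $V_1,\dots,V_q$ of Lemma~\ref{LEM:degree}. Let $\GG_0$ consist of all triples inside the parts. Call a pair inside a part \emph{heavy} if it lies in at least $n/(4q)$ extra triples, and let $t$ be the number of heavy pairs. A balanced set contains only $O(1)$ heavy pairs and extra triples. Hence $\Omega(tn^{\ell-2})$ balanced sets are independent in $\GG_0$ but not in $\GG$.

Let $e\subseteq V_j$ be a missing triple. For $i\ne j$, let $V_i(e)$ be the set of vertices of $V_i$ that form no extra triple with a pair from $e$. Then, uniformly in $e$,
\begin{equation}\label{eq:small}
\min_{i\ne j}|V_i(e)|=o(n).
\end{equation}
Otherwise, add to $e$ two random vertices from each $V_i(e)$. By Lemma~\ref{LEM:degree}, the resulting $(\ell+1)$-set is independent with probability $1-o(1)$, which is impossible. It follows from~\eqref{eq:small} that $e$ contains a heavy pair. In particular, there are at most $tn$ missing triples.

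We now count the sets that are independent in $\GG$ but not in $\GG_0$. Each contains a missing triple, and hence a heavy pair.
\begin{itemize}
\item There are $O(tn^{\ell-3})$ such sets of size less than $\ell$.
\item Suppose that such an $\ell$-set has at least four vertices in one part, or at least three in each of two parts. Then it has a missing triple that does not contain the heavy pair. By Lemma~\ref{LEM:degree}, there are $t\cdot o(n^{\ell-2})$ such sets.
\item Any other such $\ell$-set consists of a missing triple $e$ and one or two vertices from each $V_i(e)$. By~\eqref{eq:small}, there are $tn\cdot o(n^{\ell-3})$ such sets.
\end{itemize}
So if $t>0$ and $n$ is large, then $\GG_0$ has more independent sets and more independent $\ell$-sets than $\GG$. Therefore $t=0$, and $\GG\supseteq\GG_0$. An extra triple would destroy a balanced set, so $\GG=\GG_0$.

The two counts for $\GG_0$ are $\prod_iV(|V_i|,2)$ and $\prod_i\binom{|V_i|}2$. The functions $V(x,2)$ and $\binom x2$ are strictly log-concave for $x>1$. Hence the parts are as equal as possible, and $k(\TT_q(n))\le V(n/q,2)^q$, with equality if $q\mid n$. This completes the proof of Theorem~\ref{THM:all}.
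\end{proof}

\section{Concluding remarks}\label{SEC:remarks}

As observed in~\cite{CDHLZ26}, clique counts answer Tur\'an problems for simplicial complexes. Indeed, every face of a complex is a clique of the $3$-graph formed by its faces of size three. Theorem~\ref{THM:all} therefore gives the following, the case $q=2$ of which is in~\cite{CDHLZ26}.

\begin{corollary}
Let $q\ge2$ and let $n$ be sufficiently large. A simplicial complex on $n$ vertices with no copy of the downward closure of $K_{2q+1}^3$ has at most $k(\TT_q(n))$ faces, counting the empty set. The complex of all cliques of $\TT_q(n)$ is the only one that attains this bound.
\end{corollary}

Some restriction on the uniformity in Theorem~\ref{THM:all} is necessary. For $\ell=r$, Conjecture~\ref{CONJ:FGT} would bound the Tur\'an density of $K_{r+1}^r$ by
\[
\frac{r(1-1/r)^r}{((r-1)!)^{1/(r-1)}}=1-(1+o(1))\frac{\log r}{2r}\qquad(r\to\infty).
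\]
Pikhurko~\cite{Pik24} proved that this density is at least $1-6.239/(r+1)$, so the conjecture fails for large $r$.

For $r=3$, Theorem~\ref{THM:top} holds for every $n$, but our bound on the total number of cliques needs $n\ge n_0(\ell)$. The switching argument applies only to cliques of maximum size, and we do not know whether Conjecture~\ref{CONJ:FGT} holds for $r=3$ and all smaller $n$.

\begin{thebibliography}{99}
\bibitem{Bod23} L.~Bodn\'ar. Generalized Tur\'an problem for complete hypergraphs. arXiv:2302.07571, 2023.
\bibitem{CDHLZ26} W.~Chen, J.~Deng, J.~Hou, X.~Liu, and Y.~Zhang. Vertex-colored Tur\'an theorems with applications in extremal hypergraph problems. arXiv:2606.02210, 2026.
\bibitem{FGT22} P.~Frankl, S.~Gryaznov, and N.~Talebanfard. A variant of the VC-dimension with applications to depth-3 circuits. In \emph{ITCS 2022}. arXiv:2111.09671.
\bibitem{GKPRST26} M.~Gurumukhani, D.~Kleber, R.~Paturi, C.~Rosin, M.~Saks, and N.~Talebanfard. The exact complexity of Majority in depth-three circuits with bottom fan-in three. arXiv:2601.04072, 2026.
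\bibitem{Har60} T.~E.~Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.}, 56:13--20, 1960.
\bibitem{MZ26} J.~Ma and Z.~Zhao. Tur\'an's conjecture for complete $3$-uniform hypergraphs is false. arXiv:2612.29241, 2026.
\bibitem{PPZ99} R.~Paturi, P.~Pudl\'ak, and F.~Zane. Satisfiability coding lemma. \emph{Chicago J. Theoret. Comput. Sci.}, 1999.
\bibitem{Pik24} O.~Pikhurko. Constructions of Tur\'an systems that are tight up to a multiplicative constant. arXiv:2406.07443, 2024.
\bibitem{Sch21} D.~Scheder. PPSZ is better than you think. In \emph{FOCS 2021}.
\bibitem{Zyk49} A.~A.~Zykov. On some properties of linear complexes. \emph{Mat. Sbornik N.S.}, 24(66):163--188, 1949.
\end{thebibliography}
\end{document}
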